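\documentclass[preprint,3p,times]{elsarticle}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\eps}{\varepsilon}
\newcommand{\preq}{\preccurlyeq}
\DeclareMathOperator{\alp}{alph}
\DeclareMathOperator{\pth}{path}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newdefinition{example}{Example}
\journal{}

\begin{document}
\begin{frontmatter}

\title{Piecewise Testable Separators in Polynomial Time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
It is decidable in polynomial time whether two nondeterministic finite automata can be separated by a piecewise testable language, but the known constructions of a separator come with size bounds that are at least doubly exponential. Holub, Masopust and Thomazo asked whether an efficient construction exists. We show that it does. Over arbitrary alphabets, a separator can be computed in polynomial time, both as a one-way alternating automaton and as a two-way nondeterministic automaton. For input automata with $n$ states and $m$ letters, a separator can also be computed as an ordinary nondeterministic automaton with $O(3^m n^2)$ states, and as a Boolean circuit of size $(m+n)^{O(m)}$ over subsequence tests. Both are polynomial for every fixed alphabet. Deterministic automata and syntactic monoids of singly exponential size always suffice. We complement these results with lower bounds showing that the exponential terms cannot be avoided.
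\end{abstract}

\end{frontmatter}

\section{Introduction}
A separator of two languages contains one of them and misses the other. If it comes from a restricted family, it gives a simple explanation of why the languages are disjoint. The piecewise testable languages, which classify strings by the presence or absence of finitely many subsequences, are among the best studied families in this role. They have been proposed for rewriting XML schemas in a readable form and for explaining the answers to path queries in graph databases~\cite{CMM,HM,MT}. These applications need the separator itself, in a form that can be stored and evaluated.

The existence of a separator is well understood. For two nondeterministic finite automata (NFAs), Czerwi\'nski, Martens and Masopust~\cite{CMM} and Place, van Rooijen and Zeitoun~\cite{PRZ} decide it in polynomial time. These algorithms search for an obstruction, and they do not return a separator when there is none. The question of the cost of computing one is raised in~\cite{PRZ}. Holub, Masopust and Thomazo~\cite{HMT14} analyzed a construction whose number of rounds is the height of the highest alternating tower between the languages, and they proved that this height can be exponential. They left open whether any efficient algorithm exists. To our knowledge, no polynomial bound was known even for a binary alphabet.

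Our contribution is a solution of this problem. To an NFA $A$ with at most $n$ states we assign a piecewise testable language that separates $L(A)$ from \emph{every} $n$-state NFA from which it can be separated (Theorem~\ref{thm:sep}). An alternating automaton and a two-way automaton for this language can be computed in time polynomial in $n$ and in the size $m$ of the alphabet (Theorem~\ref{thm:poly} and Corollary~\ref{cor:main}). The same construction handles any number of languages at once (Theorem~\ref{thm:cover}). We then consider the less succinct representations: NFAs, deterministic automata (DFAs), and Boolean combinations of subsequence tests. We prove upper bounds for them in Theorems~\ref{thm:nfa} and~\ref{thm:circuit} and lower bounds in Theorems~\ref{thm:lownfa}--\ref{thm:lowtests}. Table~\ref{tab} gives an overview.

\begin{table}[h]
\centering
\begin{tabular}{lll}
Representation of the separator & Upper bound & Lower bound\\ \hline
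alternating automaton, two-way NFA & $(m+n)^{O(1)}$ & \\
NFA (states) & $3^m n(n+2)$ & $2^{m/2-1}$ \ ($m$ even, $4\le m\le n-2$)\\
circuit over subsequence tests & $(m+n)^{O(m)}$ & $(n/m)^{m-1}$ \ ($2\le m<n$)\\
DFA, fixed $m\ge4$ & $2^{O(n)}$ & $2^{\Omega(n)}$\\
DFA, arbitrary $m\ge 4$ & $2^{(m+n)^{O(1)}}$ & $2^{\Omega(n)}$
\end{tabular}
\caption{Worst-case size of a piecewise testable separator of two NFAs with at most $n$ states over $m$ letters.}
\label{tab}
\end{table}

A string belongs to our separator if it can be cut into single letters, which $A$ reads literally, and long blocks, which $A$ matches with a cycle over the same alphabet. The first difficulty is to define ``long'' so that the resulting language is piecewise testable and can still be checked block by block. We achieve this by letting a block borrow letters from its neighbors. The second difficulty is that a block has exponentially many possible alphabets. Our alternating and two-way automata never store this alphabet, but read it off the input whenever they need it.

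\section{Preliminaries}
Throughout, $\Sigma$ is an alphabet with $m$ letters. The set of letters occurring in a string $w$ is $\alp(w)$, the \emph{alphabet of $w$}. Substrings are contiguous. We write $w[i]$ for the letter at position $i$, $w[i,j]$ for the substring from position $i$ to position $j$, and $w(i,j)$ for the substring strictly between these positions, where $0\le i<j\le|w|+1$.

\paragraph{Automata}
An NFA may have several initial states, and $p\xrightarrow{w}q$ means that it has a path from $p$ to $q$ labeled by $w$. DFAs are complete. A \emph{two-way NFA} (2NFA) works on the tape ${\vdash}w{\dashv}$, may move its head in both directions, and accepts by reaching $\dashv$ in an accepting state.

In a one-way \emph{alternating automaton} (AFA)~\cite{CKS}, the initial condition and each $\delta(q,a)$ are positive Boolean formulas over the states. A state $q$ accepts $\eps$ if it is accepting, and it accepts $aw$ if the states accepting $w$ satisfy $\delta(q,a)$. The automaton accepts $w$ if the states accepting $w$ satisfy the initial condition. The size of an AFA includes the length of all its formulas. Every NFA is an AFA, an AFA is complemented by dualizing it, and AFAs are combined by a positive formula by putting that formula in the initial condition.

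\paragraph{Piecewise testable languages}
We write $u\preq w$, and say that $u$ \emph{embeds} into $w$, if $u$ is a subsequence of $w$. Let $L_u=\{w\mid u\preq w\}$. We call the condition $u\preq w$ a \emph{subsequence test}. A language is \emph{piecewise testable} if it is a finite Boolean combination of languages $L_u$. Let $u\sim_\kappa v$ if $u$ and $v$ have the same subsequences of length at most $\kappa$. This is a congruence, and a language is piecewise testable if and only if it is a union of $\sim_\kappa$-classes for some $\kappa$~\cite{Simon}. By Higman's lemma~\cite{Higman}, every language closed under taking subsequences is piecewise testable.

\paragraph{Universal strings}
For $\emptyset\ne B\subseteq\Sigma$ and $w\in B^*$, let $\iota_B(w)$ be the largest number of disjoint substrings of $w$ with alphabet $B$. For $u,v\in B^*$ we have
\begin{equation}\label{eq:iota}
\iota_B(uv)\le\iota_B(u)+\iota_B(v)+1 .
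\end{equation}
A string $w$ with alphabet $B\neq\emptyset$ is \emph{$\kappa$-universal} if $\iota_B(w)\ge\kappa$. This holds if and only if every string of $B^\kappa$ embeds into $w$, as one sees by repeatedly cutting off the shortest prefix with alphabet $B$~\cite{Hebrard}. In particular, two $\kappa$-universal strings with the same alphabet are $\sim_\kappa$-equivalent.

\paragraph{Separability and towers}
A language $S$ \emph{separates $K$ from $L$} if $K\subseteq S$ and $S\cap L=\emptyset$. Two languages, or automata, are \emph{separable} if this is possible with a piecewise testable $S$. A \emph{separator} is a piecewise testable language that separates one of them from the other. A \emph{tower} between $K$ and $L$ is a sequence $w_1\preq w_2\preq\cdots$ whose members lie alternately in $K$ and in $L$. Its \emph{height} is the number of its members.

\section{Relevant results}
Almeida and Zeitoun~\cite{AZ} decided separability by extending an automaton with transitions labeled by subalphabets. The common paths of two such automata are the obstructions used in~\cite{PRZ}, and Czerwi\'nski et al.~\cite{CMRZZ} generalized them to arbitrary languages. The patterns of Section~\ref{sec:construction} and Lemma~\ref{lem:pump} come from these works. Our reduced patterns are the unambiguous templates of~\cite{PRZ} and the proper patterns of~\cite{CMRZZ}, and the idea that subsequences can detect them is also from there. Separability is further equivalent to the absence of an infinite tower~\cite{CMM}, and it is P-complete~\cite{HMT14,Masopust}.

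We know of two general constructions of a separator. The first closes one of the languages under $\sim_\kappa$, where $\kappa$ is doubly exponential in $m$~\cite{PRZ}. Hofman and Martens~\cite{HM} study separability for a prescribed $\kappa$. A small $\kappa$ does not make the enumeration of classes efficient, since for fixed $m\ge2$ there are $2^{\Theta(\kappa^{m-1}\log\kappa)}$ of them~\cite{KKS}. The second construction~\cite{HJM,HMT14} removes the tops of all towers, round after round, and bounds the automata of round $r$ by $n^{O(r)}$. The height of towers between separable NFAs is $O(n^m)$~\cite{HMT14}, and this is tight for every fixed alphabet. We need the following form of the latter fact.

\begin{prop}[Holub, Masopust and Thomazo~\cite{HMT19}]\label{prop:towers}
For all $m\ge2$ and $d\ge1$, there are two NFAs with at most $(m-1)d+2$ states over $m$ letters that have a tower of height $2(d+1)^{m-1}$ and no infinite tower.
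\end{prop}

Masopust and Thomazo~\cite{MT} study the related task of turning a DFA for a piecewise testable language into a Boolean combination of the languages $L_u$. Their method also goes through the classes of $\sim_\kappa$. Corollary~\ref{cor:dfa} solves this task in polynomial time for every fixed alphabet, with a circuit as the output.

\section{Constructing a separator}\label{sec:construction}
In Sections~\ref{sec:construction} and~\ref{sec:upper}, $A$ is an NFA over $\Sigma$ with state set $Q$, and $N\ge n\ge|Q|$.

\subsection{Patterns and factorizations}
For a nonempty set $B\subseteq\Sigma$, we write $p\xrightarrow{B}q$ if there are a state $r$ and strings $x,y,z\in B^*$ such that $p\xrightarrow{x}r\xrightarrow{y}r\xrightarrow{z}q$ and $\alp(y)=B$. A \emph{pattern} is a sequence $t_1\cdots t_k$, $k\ge0$, in which every $t_i$ is a letter or a nonempty subset of $\Sigma$. The letter $a$ and the set $\{a\}$ are different objects. The automaton \emph{accepts} the pattern if $q_0\xrightarrow{t_1}q_1\cdots\xrightarrow{t_k}q_k$ for some states with $q_0$ initial and $q_k$ accepting.

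\begin{lem}\label{lem:pump}
\begin{enumerate}
\item[(a)] If $p\xrightarrow{w}q$ in $A$ and $w$ is $n$-universal with alphabet $B$, then $p\xrightarrow{B}q$.
\item[(b)] If $p\xrightarrow{B}q$, then for every $\kappa\ge1$ there is a $\kappa$-universal string $w$ with alphabet $B$ such that $p\xrightarrow{w}q$.
\item[(c)] If finitely many NFAs $A_j$ accept a common pattern, then any piecewise testable languages $K_j\supseteq L(A_j)$ have a common string.
\end{enumerate}
\end{lem}
\begin{proof}
For (a), split $w$ into $n$ strings with alphabet $B$. Two of the $n+1$ states at their ends coincide. For (b), repeat the cycle $\kappa$ times. For (c), take $\kappa$ such that every $K_j$ is a union of $\sim_\kappa$-classes. Replacing the sets in the pattern by strings from (b) gives pairwise $\sim_\kappa$-equivalent strings $u_j\in L(A_j)$.
\end{proof}

A \emph{factorization} of $w$ is a decomposition $w=w_1\cdots w_k$, $k\ge0$, into nonempty factors, each of which is declared to be a \emph{block} or a \emph{letter factor}. Letter factors have length one. We always use the notation
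\[
B_i=\alp(w_i)\ \text{ if $w_i$ is a block},\qquad B_i=\emptyset\ \text{ if $w_i$ is a letter factor},\qquad B_0=B_{k+1}=\emptyset .
\]
The \emph{pattern of the factorization} has $t_i=B_i$ for blocks and $t_i=w_i$ for letter factors. We say that $A$ accepts the factorization if it accepts this pattern. Let $E_N(A)$ be the set of strings that have a factorization accepted by $A$ in which all blocks are $N$-universal.

\begin{lem}\label{lem:sound}
If an NFA $A'$ with at most $N$ states is separable from $A$, then $E_N(A)\cap L(A')=\emptyset$.
\end{lem}
\begin{proof}
Suppose that $w$ is in both languages. By Lemma~\ref{lem:pump}(a) applied to $A'$, the factorization witnessing $w\in E_N(A)$ is also accepted by $A'$. This contradicts separability by Lemma~\ref{lem:pump}(c).
\end{proof}

The language $E_N(A)$ contains $L(A)$, but it need not be piecewise testable.

\begin{example}
Let $A$ be an NFA for $(ab)^*(cb)^*$ with no useless states, let $x=(ba)^{N-1}a$, and let $\kappa>N\ge2$. The string $x(bc)^\kappa$ belongs to $E_N(A)$, as shown by the blocks $xb$ and $c(bc)^{\kappa-1}$. The $\sim_\kappa$-equivalent string $x(cb)^\kappa$ does not. None of its prefixes is $N$-universal, so its first factor would be the letter $b$, which $A$ cannot read from an initial state.
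\end{example}

The first block of the example is completed by a letter whose position subsequences cannot detect. We therefore ask for two more copies of the alphabet in every block, but allow the neighboring blocks to contribute to them. A factorization is \emph{$N$-admissible} if every block can be written as $w_i=w_i^-\,w_i^\circ\,w_i^+$, where $w_i^\circ$ is $N$-universal with alphabet $B_i$ and
\[
B_i\subseteq B_{i-1}\cup\alp(w_i^-),\qquad B_i\subseteq\alp(w_i^+)\cup B_{i+1}.
\]
We call $w_i^\circ$ the \emph{core} and $w_i^-,w_i^+$ the \emph{margins} of the block. An $(N+2)$-universal block meets this condition whatever its neighbors are. Also, the condition remains true if $B_{i-1}$ or $B_{i+1}$ grows. Our separator is
\[
S_N(A)=\{w\mid w\text{ has an $N$-admissible factorization accepted by }A\}.
\]
Since a factorization may consist of letter factors only, we have $L(A)\subseteq S_N(A)\subseteq E_N(A)$.

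\subsection{The separator is piecewise testable}
A factorization is \emph{reduced} if $\alp(w_i)\not\subseteq B_{i-1}$ and $\alp(w_i)\not\subseteq B_{i+1}$ for $1\le i\le k$. This depends only on the pattern, so we also speak of reduced patterns. A \emph{shortest factorization} of $w\in S_N(A)$ is one with the fewest factors among its $N$-admissible factorizations accepted by $A$.

\begin{lem}\label{lem:short}
Let $w_1\cdots w_k$ be a shortest factorization. Then
\begin{enumerate}
\item[(a)] it is reduced,
\item[(b)] no string $w_i\cdots w_j$ with $i<j$ is $(N+2)$-universal, and
\item[(c)] $k<(N+2)^m$.
\end{enumerate}
\end{lem}
\begin{proof}
Let $q_0,\dots,q_k$ be states witnessing acceptance.

(a) Suppose that $\alp(w_{i+1})\subseteq B_i$; the other case is symmetric. Then $w_i$ is a block, and we append $w_{i+1}$ to its right margin. The new margin contains $\alp(w_i^+)\cup B_{i+1}$, hence all of $B_i$. The set available to $w_{i+2}$ on its left grows from $B_{i+1}$ to $B_i$. So the new factorization is $N$-admissible. Since there is a path over $B_i$ from $q_i$ to $q_{i+1}$, we have $q_{i-1}\xrightarrow{B_i}q_{i+1}$, and $A$ accepts it. This contradicts minimality.

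(b) Suppose that $v=w_i\cdots w_j$ is $(N+2)$-universal with alphabet $C$, and make $v$ a single block. The result is $N$-admissible because $C$ contains $B_i$ and $B_j$. By Lemma~\ref{lem:pump}(b), each block $w_h$ embeds into a string with the same alphabet that labels a path from $q_{h-1}$ to $q_h$. Hence $v$ embeds into a string $v'$ with alphabet $C$ such that $q_{i-1}\xrightarrow{v'}q_j$. As $v'$ is $n$-universal, Lemma~\ref{lem:pump}(a) gives $q_{i-1}\xrightarrow{C}q_j$. This again contradicts minimality.

(c) Let $f(j)$ be the largest number of consecutive factors that together use at most $j$ distinct letters, so that $f(0)=0$. If $(N+2)(f(j-1)+1)$ consecutive factors used at most $j$ letters, they would split into $N+2$ groups each using all these letters, contrary to (b). Thus $f(j)+1\le(N+2)(f(j-1)+1)$, and $k=f(m)<(N+2)^m$.
\end{proof}

\begin{lem}\label{lem:pt}
Let $P=t_1\cdots t_k$ be a reduced pattern. The set $U(P)$ of strings that have an $N$-admissible factorization with pattern $P$ is piecewise testable.
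\end{lem}
\begin{proof}
If $t_i$ is a letter, let $I_i=\{\eps,t_i\}$ and $T_i=\{t_i\}$. If $t_i=B_i$ is a set, let $I_i=B_i^*$ and
\[
T_i=(B_i\setminus B_{i-1})\,B_i^N\,(B_i\setminus B_{i+1}).
\]
Since $P$ is reduced, $T_i$ is nonempty, and each of its strings begins with a letter outside $B_{i-1}$ and ends with a letter outside $B_{i+1}$. We claim that
\[
U(P)=I_1\cdots I_k\ \cap\bigcap_{u\in T_1\cdots T_k}L_u .
\]
This suffices, since $I_1\cdots I_k$ is closed under subsequences and $T_1\cdots T_k$ is finite. The inclusion from left to right follows from the definition of admissibility.

Let $w=v_1\cdots v_k$ with $v_i\in I_i$ belong to the right-hand side. Choose any $u_i\in T_i$ and an embedding of $u_1\cdots u_k$ into $w$. We show by induction that $u_i$ is mapped into $v_i\cdots v_k$. This is clear for $i=1$. For $i>1$, the string $u_{i-1}u_i$ is mapped into $v_{i-1}\cdots v_k$ by induction. The first letter of $u_i$ is not mapped into $v_{i-1}$: if $t_{i-1}$ is a set, this letter is not in $B_{i-1}$, and otherwise $|v_{i-1}|\le1$ and $u_{i-1}\neq\eps$. Symmetrically, $u_i$ is mapped into $v_1\cdots v_i$. Hence $u_i\preq v_i$ for every $u_i\in T_i$.

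If $t_i$ is a letter, this gives $v_i=t_i$. If $t_i$ is a set, let $f$ be the letter of $B_i\setminus B_{i-1}$ whose first occurrence in $v_i$ is rightmost. Let $g$ be the letter of $B_i\setminus B_{i+1}$ whose last occurrence is leftmost. As $fug\preq v_i$ for all $u\in B_i^N$, the part of $v_i$ strictly between the first $f$ and the last $g$ is $N$-universal with alphabet $B_i$. The remaining prefix and suffix are margins by the choice of $f$ and $g$. Thus $w\in U(P)$.
\end{proof}

\begin{thm}\label{thm:sep}
The language $S_N(A)$ is piecewise testable. It separates $L(A)$ from $L(A')$ for every NFA $A'$ with at most $N$ states that is separable from $A$.
\end{thm}
\begin{proof}
By Lemma~\ref{lem:short}, $S_N(A)$ is the union of the languages $U(P)$, where $P$ ranges over the finitely many reduced patterns of length less than $(N+2)^m$ accepted by $A$. The claims now follow from Lemmas~\ref{lem:pt} and~\ref{lem:sound}.
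\end{proof}

\subsection{More than two languages}
Consider a shortest factorization $w=w_1\cdots w_k$. Let $\lambda_i$ be the first position of $w$ inside $w_i$ whose letter is not in $B_{i-1}$, and let $\rho_i$ be the last position inside $w_i$ whose letter is not in $B_{i+1}$. These \emph{anchors} exist because the factorization is reduced. They coincide for a letter factor, and they lie in the left and the right margin of a block. The next lemma is used both here and in Section~\ref{sec:circuits}.

\begin{lem}\label{lem:anchor}
No $(N+5)$-universal substring of $w$ ends at $\lambda_i$ or begins at $\rho_i$.
\end{lem}
\begin{proof}
By symmetry, we consider a substring $v$ ending at $\lambda_i$. Let $C=\alp(v)$ and $c=w[\lambda_i]$, so that $c\in C\setminus B_{i-1}$. Write $v=xyz$, where $z$ is the part of $v$ inside $w_i$, $y=w_{j+1}\cdots w_{i-1}$ consists of whole factors, and $x$ is a proper suffix of $w_j$. The strings $x$ and $y$ may be empty.

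The letter $c$ occurs only once in $z$, so $\iota_C(z)\le1$. If $\iota_C(y)\ge N+2$, then by Lemma~\ref{lem:short}(b) the string $y$ is the single block $w_{i-1}$, and $c\in B_{i-1}$. Hence $\iota_C(y)\le N+1$. If $\iota_C(x)\ge1$, then $w_j$ is a block with $C\subseteq B_j$. This contradicts reducedness if $j+1<i$, and it contradicts $c\notin B_{i-1}$ if $j+1=i$. Hence $\iota_C(x)=0$, and \eqref{eq:iota} gives $\iota_C(v)\le N+4$.
\end{proof}

The following theorem gives a constructive solution of the covering problem of Place and Zeitoun~\cite{PZ} for piecewise testable languages. Its threshold does not depend on the number of automata.

\begin{thm}\label{thm:cover}
Let $A_j$, $j\in J$, be finitely many NFAs with at most $n$ states, and let $M=2n+10$. If there are piecewise testable languages $K_j\supseteq L(A_j)$ with empty intersection, then the languages $S_M(A_j)$ have empty intersection.
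\end{thm}
\begin{proof}
Suppose that $w\in E_M(A_j)$ for all $j$. Take a shortest factorization $w_1\cdots w_k$ of $w$ with respect to $N=n$ and the one-state automaton for $\Sigma^*$, and let $P$ be its pattern. By Lemma~\ref{lem:pump}(c), it is enough to show that every $A_j$ accepts $P$.

No $M$-universal substring contains both $\rho_i$ and $\lambda_{i+1}$. Otherwise, by~\eqref{eq:iota}, its prefix ending at $\lambda_{i+1}$ or its suffix beginning at $\rho_i$ would be $(n+5)$-universal, contrary to Lemma~\ref{lem:anchor}.

Let $v_1\cdots v_l$ be a factorization witnessing $w\in E_M(A_j)$. For every $i<k$, some border between two consecutive factors $v_h$ then lies between $\rho_i$ and $\lambda_{i+1}$. All letters of $w(\rho_i,\lambda_{i+1})$ are in $B_i\cap B_{i+1}$. We may therefore move the border between $w_i$ and $w_{i+1}$ to that place without changing the pattern or the cores. Now every block $v_h$ lies inside a single block $w_i$. By Lemma~\ref{lem:pump}(b), we can replace the blocks $v_h$ by supersequences with the same alphabets so as to obtain a string of $L(A_j)$. This string still has a factorization with pattern $P$ and $n$-universal blocks. By Lemma~\ref{lem:pump}(a), $A_j$ accepts $P$.
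\end{proof}

\section{The upper bounds on the size of separators}\label{sec:upper}

\subsection{Alternating and two-way automata}
We first restate membership in $S_N(A)$ so that only a constant number of letters and states has to be guessed for each factor. The \emph{label} of a factor $w_i$ consists of its type (block or letter factor), two states $q_{i-1},q_i$, and five letters $s_i,s_{i+1},x_i,f_i,g_i$. At the ends we set $x_1={\vdash}$ and $s_{k+1}={\dashv}$. A factorization is \emph{well labeled} if consecutive labels agree on their shared entries, $q_0$ is initial, $q_k$ is accepting, and for every $i$:
\begin{enumerate}
\item[(W1)] $w_i$ begins with $s_i$, and $q_{i-1}\xrightarrow{s_i}q_i$ if $w_i$ is a letter factor;
\item[(W2)] neither $x_i$ nor $s_{i+1}$ belongs to $B_i$, and $x_i$ occurs in $w_{i-1}$ if $i>1$.
\end{enumerate}
The letters $x_i$ and $s_{i+1}$ will serve as endmarkers of a block. There are polynomially many labels. Hence an NFA $G$ of polynomial size can guess a well-labeled factorization from left to right, holding the labels of $w_{i-1}$, $w_i$ and $w_{i+1}$ while it reads $w_i$.

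For a block $w_i$, let $\pth(p,p')$ mean that some subsequence of $w_i$ labels a path of $A$ from $p$ to $p'$. Consider the following conditions.
\begin{enumerate}
\item[(C1)] $f_iug_i\preq w_i$ for all $u\in B_i^N$.
\item[(C2)] Every letter of $B_i\setminus B_{i-1}$ occurs in $w_i$ no later than the first $f_i$.
\item[(C3)] Every letter of $B_i\setminus B_{i+1}$ occurs in $w_i$ no earlier than the last $g_i$.
\item[(C4)] $\displaystyle\bigvee_{r\in Q}\Big[\pth(q_{i-1},r)\wedge\pth(r,q_i)\wedge\bigwedge_{b\in\Sigma}\Big(b\notin B_i\vee\bigvee_{r'\xrightarrow{b}r''}\big(\pth(r,r')\wedge\pth(r'',r)\big)\Big)\Big]$.
\end{enumerate}

\begin{lem}\label{lem:local}
A string belongs to $S_N(A)$ if and only if it has a well-labeled factorization in which every block satisfies (C1)--(C4).
\end{lem}
\begin{proof}
If $w_i$ is $n$-universal, then the label of every simple path over $B_i$ embeds into $w_i$. In that case $\pth(p,p')$ says that there is a path over $B_i$ from $p$ to $p'$, and (C4) is equivalent to $q_{i-1}\xrightarrow{B_i}q_i$.

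If the conditions hold, then the part of $w_i$ strictly between the first $f_i$ and the last $g_i$ is a core by (C1), and the remaining parts are margins by (C2) and (C3). So the factorization is $N$-admissible and accepted by $A$.

Conversely, take a shortest factorization. For any two adjacent blocks, move the longest prefix of $w_{i+1}$ over $B_i$ to the end of $w_i$. This prefix lies in the left margin of $w_{i+1}$ and has no letter of $B_{i+1}\setminus B_i$, so the pattern and the admissibility are preserved. Now the first letter of $w_{i+1}$ is outside $B_i$ for all $i<k$. Reducedness provides the letters $x_i$, and we choose $f_i$ and $g_i$ as in the proof of Lemma~\ref{lem:pt}.
\end{proof}

We call the following properties of a block \emph{simple}: $b$ occurs; $b$ does not occur; $b$ occurs no later than the first $f$; $b$ occurs no earlier than the last $g$; and $\pth(p,p')$. Each of them is recognized by an NFA with $O(n)$ states that reads the block. Each of (C2)--(C4) is a positive Boolean formula of polynomial size in simple properties of one block or of two adjacent blocks, and the formula is determined by the labels. For instance, (C2) is the conjunction over $b\in\Sigma$ of ``$b$ does not occur in $w_i$, or $b$ occurs in $w_{i-1}$, or $b$ occurs in $w_i$ no later than the first $f_i$''. The middle alternative is omitted if there is no block $w_{i-1}$.

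\begin{thm}\label{thm:poly}
An AFA and a 2NFA accepting $S_N(A)$ can be computed in time polynomial in $m$ and $N$.
\end{thm}
\begin{proof}
\emph{The AFA.} The main branch runs $G$. For each condition of Lemma~\ref{lem:local}, it conjunctively starts a checking AFA on the first letter of the leftmost block that the condition involves. The checking AFA receives the relevant labels. By (W1) and (W2), it recognizes the end of a block $w_i$ by the next occurrence of $s_{i+1}$ or by the end of the input. It recognizes the end of a subsequent block $w_{i+1}$ in the same way. Thus all branches see the factorization guessed by $G$. Conditions (C2)--(C4) are positive combinations of NFA tests, so they have checking AFAs of polynomial size.

For (C1), we describe an NFA for the negation and dualize it. The NFA follows the leftmost embedding of $f_iug_i$ into $w_i$, guessing the letters of $u$ one at a time and counting them. It accepts if the block ends while it is waiting for a letter. The letters it has found belong to $B_i$ automatically. If the missing letter is a letter of $u$, it must belong to $B_i$ as well. The NFA ensures this by guessing that letter at the start and watching for an occurrence of it in $w_i$. Its size is polynomial.

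\emph{The 2NFA.} This automaton also runs $G$. After reading a block $w_i$, verifying (W1) and (W2) for it, and seeing that the next symbol is $s_{i+1}$, it suspends $G$. It checks the conditions whose rightmost block is $w_i$, returns to the end of $w_i$, and resumes $G$.

From any position of $w_i$, the head finds the end of $w_i$ by moving right to $s_{i+1}$. To find the beginning, it moves left to the nearest $x_i$, which lies in $w_{i-1}$ or is the left endmarker. It then moves right to the next $s_i$. This is the first position of $w_i$, because $w_{i-1}$ is a single letter or does not contain $s_i$. If $w_{i-1}$ is a block, its beginning is found in the same way. The automaton can therefore test any simple property of these blocks as often as it wishes. It evaluates (C2)--(C4) by checking the parts of a conjunction one after another and by guessing a part of a disjunction.

Condition (C1) says that $w_i$ contains, in this order, the letter $f_i$, $N$ disjoint substrings with alphabet $B_i$, and the letter $g_i$. We may take these substrings to be minimal. Then each is a \emph{window}, that is, a string whose first letter and last letter each occur in it only once. The automaton first computes the number $|B_i|$ by $m$ scans of $w_i$. It goes to the first $f_i$ and repeats the following step $N$ times.

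It moves right by at least one position, stops nondeterministically, stores the current letter $c$, and guesses a letter $d$. If $d=c$, the window is the current position. Otherwise the automaton moves on to the next $d$ and rejects if it meets $c$ first. The letters $c$ and $d$ now mark the ends of the window, so the automaton can count the distinct letters of the window by $m$ scans. It rejects unless the result is $|B_i|$. Since the window lies inside $w_i$, equality means that its alphabet is $B_i$. The step ends at the right end of the window.

Finally, the automaton looks for $g_i$ further to the right. During all these moves it rejects if it meets $s_{i+1}$. Its control holds a constant number of labels, letters and counters up to $\max(m,N)$, a position in a formula, and a state of an NFA for a simple property. Hence it has polynomial size. Both automata can be written down in polynomial time.
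\end{proof}

Combining Theorems~\ref{thm:sep} and~\ref{thm:poly} with the decision procedure of~\cite{CMM,PRZ} gives the main result.

\begin{cor}\label{cor:main}
There is a polynomial-time algorithm that, given two NFAs over an arbitrary alphabet, either reports that they are not separable or outputs an AFA and a 2NFA for a piecewise testable separator.
\end{cor}

\subsection{Nondeterministic and deterministic automata}

\begin{thm}\label{thm:nfa}
\begin{enumerate}
\item[(a)] An NFA for $S_N(A)$ with at most $3^m n(N+2)$ states can be computed in time $2^{O(m)}N^{O(1)}$.
\item[(b)] The syntactic monoid and the minimal DFA of $S_N(A)$ have size $2^{(m+N)^{O(1)}}$.
\item[(c)] For fixed $m$, the minimal DFA of $S_N(A)$ has $2^{O(N)}$ states.
\end{enumerate}
\end{thm}
\begin{proof}
(a) The states are the tuples $(q,B,j,D)$ with $q\in Q$, $D\subseteq B\subseteq\Sigma$ and $0\le j\le N+1$. While $w_i$ is read, $q=q_i$ and $B=B_i$. The counter $j$ runs through the left margin, the $N$ parts of the core, and the right margin. The set $D$ holds the letters still missing in the current part. The transitions are
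\begin{align*}
(q,B,j,D)&\xrightarrow{b}(q,B,j,D\setminus\{b\})&&\text{if }b\in B,\\
(q,B,j,\emptyset)&\xrightarrow{\eps}(q,B,j+1,B)&&\text{if }j\le N,\\
(q,B,N+1,D)&\xrightarrow{\eps}(q',C,0,C\setminus B)&&\text{if }q\xrightarrow{C}q'\text{ and }D\subseteq C,\\
(q,B,N+1,\emptyset)&\xrightarrow{a}(q',\emptyset,N+1,\emptyset)&&\text{if }q\xrightarrow{a}q'.
\end{align*}
The initial states are $(q,\emptyset,N+1,\emptyset)$ with $q$ initial, and the accepting states are $(q,B,N+1,\emptyset)$ with $q$ accepting. Accepting runs describe exactly the $N$-admissible factorizations accepted by $A$. The relation $q\xrightarrow{C}q'$ is decidable in polynomial time by the reachability tests in (C4). Removing the $\eps$-transitions adds no states.

(b) For a 2NFA with $s$ states, the behavior on a nonempty string is the relation between the side and state in which the head enters the string and those in which it can leave. Strings with the same behavior are syntactically equivalent, cf.~\cite{Shepherdson}, and there are at most $2^{4s^2}$ behaviors. Now apply Theorem~\ref{thm:poly}.

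(c) Every string of $S_N(A)$ has an accepting run in the automaton of (a) that follows a reduced factorization and increases $j$ as early as possible. For $x\ne\eps$, let $Z(x)$ be the set of states that such runs, on strings with prefix $x$, enter on the last letter of $x$. Then $xz\in S_N(A)$ if and only if $z$ is accepted from $Z(x)$. It suffices to count the sets $Z(x)$.

For $B\ne\emptyset$, let $v_B$ be the longest suffix of $x$ over $B$, and let $e_B=\min(\iota_B(v_B),N+1)$. Let $(q,B,j,D)\in Z(x)$, and let $v$ be the part of the current block read so far. Then $j$ differs from $\min(\iota_B(v),N+1)$ by at most one. By reducedness, the preceding factor, if any, contains a letter outside $B$ and does not contain all letters of $B$. Hence $\iota_B(v)\le\iota_B(v_B)\le\iota_B(v)+1$, and $|j-e_B|\le2$. States with $B=\emptyset$ have $j=N+1$. So $Z(x)$ is determined by the numbers $e_B$ and $5\cdot3^mn$ further bits. This leaves at most $(N+2)^{2^m}2^{5\cdot3^mn}$ possibilities.
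\end{proof}

\subsection{Boolean combinations of subsequence tests}\label{sec:circuits}
We now turn to the representation by which piecewise testable languages are defined. A \emph{circuit} is a Boolean circuit whose inputs are subsequence tests. It defines a piecewise testable language by its very form.

The idea is to name the anchors of a shortest factorization by strings from a small set. For $\alpha\preq w$, let $X(\alpha)$ be the position where the leftmost embedding of $\alpha$ into $w$ ends. For $\beta\preq w$, let $Y(\beta)$ be the position where the rightmost embedding of $\beta$ begins. We set $X(\eps)=0$ and $Y(\eps)=|w|+1$. Such names of positions are known as rankers~\cite{STV,WI}, and they were applied to $\sim_\kappa$ in~\cite{FK}. For $\alpha,\beta\preq w$ and any string $v$,
\begin{equation}\label{eq:between}
\alpha v\beta\preq w\iff X(\alpha)<Y(\beta)\ \text{ and }\ v\preq w(X(\alpha),Y(\beta)).
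\end{equation}
If $\alpha=\alpha'c$ and $\beta=d\beta'$ for letters $c$ and $d$, then also
\begin{equation}\label{eq:equal}
X(\alpha)=Y(\beta)\iff c=d,\quad \alpha'c\beta'\preq w,\quad\text{and}\quad\alpha\beta\not\preq w,
\end{equation}
because $\alpha'c\beta'\preq w$ means that $X(\alpha'c)\le Y(c\beta')$. Thus subsequence tests determine the order of $X(\alpha)$ and $Y(\beta)$.

Order the alphabet, and let $\pi_C$ be the string listing the letters of $C\subseteq\Sigma$ in this order. An \emph{$R$-address} is a string $\gamma_1\cdots\gamma_m c$, where $c$ is a letter and each $\gamma_h$ is a possibly empty prefix of $\pi_{C_h}^R$, for some chain $\Sigma=C_1\supset\cdots\supset C_m$ with $|C_h|=m-h+1$. There are at most $m\cdot m!\,(mR+1)^m$ such strings.

\begin{lem}\label{lem:address}
If no $R$-universal substring of $w$ ends at position $p$, then $p=X(\alpha)$ for an $R$-address $\alpha$.
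\end{lem}
\begin{proof}
Let $c=w[p]$. We construct the address step by step, maintaining that $p_h=X(\gamma_1\cdots\gamma_{h-1})$ is less than $p$ and that $w[p_h+1,p]\in C_h^*$. This holds for $h=1$. Let $\gamma_h$ be the longest prefix of $\pi_{C_h}^R$ that embeds into $w(p_h,p)$. It is a proper prefix, since otherwise $w[p_h+1,p]$ would be $R$-universal. The next letter $d$ of $\pi_{C_h}^R$ does not occur in $w(p_{h+1},p)$. If $d=c$, then $X(\gamma_1\cdots\gamma_hc)=p$, and we take the remaining parts to be empty. Otherwise we continue with $C_{h+1}=C_h\setminus\{d\}$. As $c$ is never removed, the process stops with $h\le m$.
\end{proof}

\begin{thm}\label{thm:circuit}
In time $(m+n)^{O(m)}$ one can compute a circuit that separates $L(A)$ from $L(A')$ for every NFA $A'$ with at most $n$ states that is separable from $A$.
\end{thm}
\begin{proof}
Let $N=mn$ and $R=N+5$. A \emph{certificate} for $w$ consists of a pattern $t_1\cdots t_k$ accepted by $A$ and of positions $\lambda_i=X(\alpha_i)$ and $\rho_i=Y(\beta_i)$ for $1\le i\le k$. Here every $\alpha_i\preq w$ is an $R$-address, and every $\beta_i\preq w$ is the reversal of an $R$-address. We put $\alpha_0=\beta_{k+1}=\eps$, so that $\lambda_0=0$ and $\rho_{k+1}=|w|+1$. The sets $B_i$ are defined from the pattern as before. We require the following.
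\begin{enumerate}
\item[(D1)] If $t_i$ is a letter, then $\lambda_i=\rho_i$ and $w[\lambda_i]=t_i$.
\item[(D2)] If $t_i$ is a set, then $\lambda_i<\rho_i$, $w[\lambda_i,\rho_i]\in B_i^*$, and $\pi_{B_i}^n\preq w(\lambda_i,\rho_i)$.
\item[(D3)] $\rho_i<\lambda_{i+1}$ for $1\le i<k$.
\item[(D4)] $w(\lambda_i,\rho_{i+1})\in B_i^*B_{i+1}^*$ for $0\le i\le k$.
\end{enumerate}
Let $S$ be the set of strings that have a certificate. We show that $L(A)\subseteq S\subseteq E_n(A)$, so that $S$ has the required property by Lemma~\ref{lem:sound}.

Let $w\in L(A)$, and take a shortest $N$-admissible factorization with its anchors. The anchors have the required form by Lemmas~\ref{lem:anchor} and~\ref{lem:address}, applied to $w$ and to its reversal. Conditions (D1), (D3) and (D4) hold because $\lambda_i$ and $\rho_i$ lie in $w_i$. Condition (D2) holds because the core lies strictly between the anchors and $|\pi_{B_i}^n|\le N$.

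Conversely, let $w$ have a certificate. By (D1)--(D3), the substrings $w[\lambda_i,\rho_i]$ are disjoint and appear in order. By (D4), the gap between the $i$th and the next one belongs to $B_i^*B_{i+1}^*$. The same holds for the prefix before the first one, with $i=0$, and for the suffix after the last one, with $i=k$. Distributing the gaps among the adjacent blocks gives a factorization with pattern $t_1\cdots t_k$ and $n$-universal blocks. Thus $w\in E_n(A)$.

It remains to build a circuit for $S$. A string lies in $B^*C^*$ if and only if it has no letter outside $B\cup C$ and no subsequence $cd$ with $c\notin B$ and $d\notin C$. By~\eqref{eq:between} and~\eqref{eq:equal}, each of (D1)--(D4) is therefore expressed by a formula with $O(m^2)$ subsequence tests.

Consider the graph whose vertices are a source, a sink, and all tuples $(p,t,q,\alpha,\beta)$ such that $p\xrightarrow{t}q$, $\alpha$ is an $R$-address, and $\beta$ is a reversed $R$-address. Edges lead from the source to the tuples with $p$ initial, from each $(p,t,q,\alpha,\beta)$ to each $(q,t',q',\alpha',\beta')$, and from the tuples with $q$ accepting to the sink. If $\eps\in L(A)$, there is also an edge from the source to the sink. Guard each tuple by $\alpha\preq w$, $\beta\preq w$, and (D1) or (D2). Guard each edge by the instances of (D3) and (D4) for its endpoints. Certificates for $w$ correspond to the paths from the source to the sink on which all guards are true. The graph has $(m+n)^{O(m)}$ vertices, and reachability is computed by a circuit of size polynomial in the number of vertices.
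\end{proof}

If reachability is computed by repeated squaring, the circuit has depth $O(m^2\log^2(m+n))$. It then unfolds into a Boolean formula of singly exponential size, and of size $n^{O(\log n)}$ for a fixed alphabet. Since the only language separating $L(A)$ from its complement is $L(A)$, we also obtain the following.

\begin{cor}\label{cor:dfa}
An $n$-state DFA accepting a piecewise testable language can be translated into an equivalent circuit over subsequence tests in time $(m+n)^{O(m)}$.
\end{cor}

\section{The lower bounds on the size of separators}
The bounds of this section hold for all separators, in either direction. In the first two, the inputs are DFAs, so a regular language of linear state complexity separates them. The blow-up is caused by piecewise testability alone.

\begin{thm}\label{thm:lownfa}
For every $h\ge1$, there are two separable DFAs with at most $2h+4$ states over $2h+2$ letters such that every NFA for a separator has at least $2^h$ states.
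\end{thm}
\begin{proof}
Let $\Gamma=\{a_1,b_1,\dots,a_h,b_h\}$, and let
\[
K=\{a_1b_1,\dots,a_hb_h\}^*,\qquad L=\bigcup_{i=1}^h a_i(\Gamma\setminus\{b_i\})^* .
\]
Each has a DFA with $h+1$ states and a sink. With new letters $c$ and $d$, the languages $K'=cK\cup dL$ and $L'=cL\cup dK$ have DFAs with $2h+4$ states. No string of $K'$ has the same alphabet as a string of $L'$, so they are separable.

Let $S$ be a separator that is a union of $\sim_\kappa$-classes, $\kappa\ge1$. Exchanging $c$ and $d$ if necessary, we may assume that $K'\subseteq S$. We use a fooling set~\cite{Birget}. For $I\subseteq\{1,\dots,h\}$, let $x_I=(\prod_{i\in I}a_i)^\kappa$ and $z_I=(\prod_{i\in I}a_ib_i)^\kappa$. Then $cx_Iz_I\sim_\kappa cz_I\in K'$, so $cx_Iz_I\in S$. If $i\in I\setminus J$, then $cx_Iz_J\sim_\kappa ca_ix_Iz_J\in L'$, so $cx_Iz_J\notin S$. In an NFA for $S$, fix an accepting path for each $cx_Iz_I$. The $2^h$ states that these paths reach after $cx_I$ must be pairwise distinct.
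\end{proof}

\begin{thm}\label{thm:lowdfa}
For every $h\ge1$, there are two separable DFAs with at most $3h+1$ states over four letters such that every DFA for a separator has at least $2^h$ states.
\end{thm}
\begin{proof}
The alphabet is $\{0,1,a,b\}$, and we call $0$ and $1$ \emph{digits}. A digit is \emph{marked} if it is immediately preceded by $b$. For a digit $e$, let $K_e$ consist of the strings whose first marked digit is $e$, has fewer than $h$ digits before it, and has exactly $h-1$ digits after it. A DFA for $K_e$ needs $2h$ states before this digit, $h$ states after it, and a sink.

Let $F_e$ be the set of strings of digits of length between $h$ and $2h-1$ whose $h$th digit from the end is $e$. Erasing $a$ and $b$ maps $K_e$ into $F_e$, and $F_0\cap F_1=\emptyset$. Whether the digits of a string spell a member of $F_0$ depends only on its subsequences of length at most $2h$. So $K_0$ and $K_1$ are separable.

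Let $S$ be a separator that is a union of $\sim_\kappa$-classes, $\kappa\ge1$. After complementing, we may assume that $K_0\subseteq S$. Let $\varphi$ be the morphism that maps each digit $e$ to $(ab)^\kappa e$. Given $x\in F_e$, replace $(ab)^\kappa$ in $\varphi(x)$ by $(ba)^\kappa$ in front of every digit except the $h$th from the end. The result belongs to $K_e$ and is $\sim_\kappa$-equivalent to $\varphi(x)$. Hence $\varphi(F_0)\subseteq S$ and $\varphi(F_1)\cap S=\emptyset$. If $x,y\in\{0,1\}^h$ differ at position $i$, then one of $x0^{i-1}$ and $y0^{i-1}$ is in $F_0$ and the other is in $F_1$. Thus $\varphi(x)$ and $\varphi(y)$ lead to different states of any DFA for $S$.
\end{proof}

The last bound is a direct consequence of the known bound on towers.

\begin{thm}\label{thm:lowtests}
For $2\le m<n$, there are two separable NFAs with at most $n$ states over $m$ letters such that every circuit for a separator uses at least $(n/m)^{m-1}$ distinct subsequence tests.
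\end{thm}
\begin{proof}
Along a tower, the set of tests that are true can only grow. It grows strictly at each step, since the output of the circuit alternates. A tower of height $r$ therefore forces $r-1$ tests. Apply Proposition~\ref{prop:towers} with $d=\lfloor(n-2)/(m-1)\rfloor$, and note that $d+1\ge(n-1)/(m-1)\ge n/m$.
\end{proof}

For $2\le m\le\sqrt n$, Theorems~\ref{thm:circuit} and~\ref{thm:lowtests} show that the worst-case size of the smallest circuit is $n^{\Theta(m)}$. Up to a polynomial, this is the worst-case height of towers.

\section{Conclusions}
A piecewise testable separator of two NFAs can be computed in polynomial time. Over unbounded alphabets, either alternation or a two-way head is enough for this, while NFAs and Boolean combinations of subsequence tests may have to be exponentially large. Over a fixed alphabet, NFAs and circuits of polynomial size can be computed as well. The exponential towers of Holub, Masopust and Thomazo thus determine the worst-case cost of writing a separator with subsequence tests, but they do not prevent an efficient construction.

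Some finer questions remain open. For DFAs over growing alphabets, we have shown that the size is singly exponential, but we have not determined the exponent. We also do not know whether deterministic two-way automata of polynomial size suffice, or whether, for a fixed alphabet, the circuits can be replaced by formulas of polynomial size.

\end{document}
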